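# A short proof of the volume bound under positive intermediate curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Antonelli's volume estimate at full strength, including Gromov's codimension-two conjecture. One integration by parts shows that a slowly varying $\mathbb R^n$-valued one-form is close to having rank at most $m$. Applied to solutions of the linear heat equation, this gives a pointwise gradient estimate with the sharp constant of $\mathbb R^m$. The volume bound follows by duality and integration in time.

## 1. Statement and context

Throughout, $(M^n,g)$ is complete and connected, $n\ge2$, $0\le m\le n-2$, and $V(x,r)=\operatorname{Vol}B_r(x)$. The letter $C$ denotes positive constants depending only on $n$.

For an orthonormal basis $e_1,\dots,e_n$, the intermediate curvature [BHJ] of the span of $e_1,\dots,e_k$ is
$$
\mathcal C_k=\sum_{a\le k}\sum_{b>a}\operatorname{Sec}(e_a,e_b)
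=\sum_{a\le k}\operatorname{Ric}(e_a,e_a)-\sum_{a<b\le k}\operatorname{Sec}(e_a,e_b).\tag{1}
$$

**Theorem 1.** *Suppose $\operatorname{Ric}\ge-\delta^2$ and $\mathcal C_{m+1}\ge\sigma^2$, where $\delta\ge0$ and $\sigma>0$. Then for all $p\in M$ and $R>0$ with $\delta R\le1$,*
$$V(p,R)\le C\sigma^{-(n-m)}R^m .$$
*For arbitrary $R$, the same bound holds with an extra factor $e^{C\delta R}$.*

### Best previous results

The first assertion is the main theorem of Antonelli [A], here with $\nu(n,m)=1$. His proof uses Cheeger–Colding theory, a Kapovitch–Wilking rescaling argument, and induction on the number of almost split directions.

The case $m=n-2$, $\delta=0$ was conjectured by Gromov [Gr]. It was proved independently by Ge [Ge], using the heat-kernel Fisher metric and Nash entropy, and by Kong–Zhu [KZ], also using heat kernels. Koirala [K] gave a heat-kernel proof of the general case, with an exponential factor at all scales. Earlier partial results are surveyed in [A].

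### What is new

The contribution is the proof, which rests on the following estimate. For a linear map $A$ with singular values $\lambda_1\ge\lambda_2\ge\cdots$, write $|A|=(\sum\lambda_i^2)^{1/2}$, and let $|A|_*=\sum\lambda_i$ be the trace norm. Let $P_t=e^{t\Delta}$.

**Theorem 2.** *Suppose $\operatorname{Ric}\ge-\delta^2$ and $\mathcal C_{m+1}\ge1$. If $t\ge4$ and $\delta^2t\le1$, then every $f\in C_c^\infty(M;\mathbb R^n)$ satisfies, at every point,*
$$
|dP_tf|_*^2\le\beta(t)\,P_t|f|^2,\qquad \beta(t)=\frac m{2t}+C\big(t^{-5/4}+\delta^2\big).
$$

The coefficient $m/2$ is sharp: on $\mathbb R^m\times S^{n-m}$, let $f$ approximate the projection to $\mathbb R^m$.

The proof is simpler in three ways.

* It uses no limit spaces, splitting theory, covering arguments or induction.
* The intermediate curvature enters through the Ricci identity for vector fields. No Weitzenböck formula on higher-degree forms is needed.
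* The curvature argument is applied to $n$ bounded solutions of the linear heat equation, rather than to a tensor built from the heat kernel $H$. We never form or differentiate the Fisher metric. We need no estimate on $\nabla^2\log H$, no higher moments of $\nabla\log H$, and no lower bound on $H$.

### Borrowed ideas

Orthonormalizing and then integrating by parts is the idea of the Hodge obstruction in [A], which credits precursors by Wang–Xie–Zhu–Zhu and Cucinotta–Mondino. Lemma 3 is a homogeneous version of it, proved from scratch. Theorem 2 is modelled on the reverse Poincaré inequality of Bakry and Ledoux [BGL, §4.7]. The use of entropy for this problem is due to [Ge]. It goes back to work of Ni on entropy and volume, and of Bamler on the base-point dependence of Nash entropy.

I know [Ge], [KZ] and [K] only through their description in [A]. My comparison with them and my claim of novelty rest on that description. No result from these four papers is used below.

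## 2. Classical tools

Assume $\operatorname{Ric}\ge-\delta^2$. Let $H_t(x,y)$ be the heat kernel, and put $L=\Delta-\partial_t$. By completeness there are cutoffs $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\uparrow1$ and $\sup|\nabla\chi_j|\to0$. Besides Bochner's formula, we use four standard facts.

**(A) Bishop–Gromov.** If $\delta r\le1$ and $j\ge1$, then $V(x,r)\le Cr^n$ and $V(x,jr)\le e^{Cj}V(x,r)$.

**(B) The heat semigroup** [BGL, §3.2]. The kernel is smooth, positive and symmetric, and $P_t1=1$. For $f\in C_c^\infty$, the function $P_tf$ is smooth up to $t=0$. Both $P_tf$ and $dP_tf$ are bounded on bounded time intervals.

**(C) Li–Yau** [LY, Theorem 1.3 with $\alpha=2$, and Corollary 3.1 combined with (A)]. If $\delta^2t\le1$ and $h=H_t(x,\cdot)$, then
$$
\frac{|\nabla h|^2}{h^2}-2\frac{\Delta h}{h}\le\frac Ct,
\qquad
H_t(x,y)\le\frac{C}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(6t)} .
$$
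The left side of the first inequality equals $-4\Delta\sqrt h/\sqrt h$.

**(D) Duhamel's formula.** If $w$ is smooth and bounded on $M\times[t_0,t_1]$ and $Lw\ge0$, then
$$
P_{t_1-t_0}w_{t_0}-w_{t_1}=\int_{t_0}^{t_1}P_{t_1-s}(Lw)_s\,ds .
$$
No growth assumption on $Lw$ is needed. Indeed, apply Dynkin's formula to Brownian motion with generator $\Delta$, stopped on leaving a ball, and let the radius tend to infinity. There is no explosion because $P_t1=1$. The left side converges by bounded convergence, and the right side by monotone convergence.

## 3. A Poincaré inequality for one singular value

This is the only place where intermediate curvature is used.

**Lemma 3.** *If $\mathcal C_k\ge1$, then every smooth compactly supported $\mathbb R^n$-valued one-form $A$ satisfies*
$$\int\lambda_k(A)^2\le C\int|\nabla A|^2 .$$

**Proof.** *Step 1: orthonormal fields.* Let $e=(e_1,\dots,e_k)$ be orthonormal vector fields on an open set $U$. For orthonormal fields $Y,Z$, the Ricci identity reads
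$$
\operatorname{Ric}(Y,Y)=Y^j(\nabla_i\nabla_j-\nabla_j\nabla_i)Y^i,\qquad
\operatorname{Sec}(Z,Y)=Z^iY^jZ_l(\nabla_i\nabla_j-\nabla_j\nabla_i)Y^l .
$$
Insert this in (1) and multiply by $\phi^2$, where $\phi$ is Lipschitz with compact support in $U$. Integrate the outer derivative by parts. Each resulting term is bounded by $C\phi^2|\nabla e|^2$ or by $C|\phi||\nabla\phi||\nabla e|$. Since $\mathcal C_k\ge1$,
$$
\int\phi^2\le C\int\big(\phi^2|\nabla e|^2+|\nabla\phi|^2\big).\tag{2}
$$

*Step 2: any $k$ fields.* Let $X=(X_1,\dots,X_k)$ be smooth compactly supported vector fields. Their least singular value $\lambda=\min_{|c|=1}|\sum c_aX_a|$ is Lipschitz, with $|\nabla\lambda|\le|\nabla X|$ almost everywhere. On $U=\{\lambda>0\}$, let $e$ be the Gram–Schmidt orthonormalization of $X$. We claim that
$$|\nabla e|\le C|\nabla X|/\lambda .$$

Fix $x\in U$ and write $e(x)=X(x)B$. Here $B$ is a constant upper triangular matrix with positive diagonal and operator norm $1/\lambda(x)$. The fields $XB$ also have orthonormalization $e$, and they are orthonormal at $x$. The Gram–Schmidt map commutes with parallel transport, and its derivative is bounded on the compact set of orthonormal frames. Hence $|\nabla e|\le C|\nabla(XB)|\le C|\nabla X|/\lambda$ at $x$, as claimed.

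Taking $\phi=(\lambda-\varepsilon)_+$ in (2) and letting $\varepsilon\downarrow0$ gives
$$\int\lambda^2\le C\int|\nabla X|^2 .\tag{3}$$

*Step 3: $n$ components.* Let $\pi_J:\mathbb R^n\to\mathbb R^k$, for $|J|=k$, be the coordinate projections. Inequality (3) applies to the $k$ vector fields dual to the components of $\pi_JA$. So it suffices to show that, pointwise,
$$\lambda_k(A)^2\le\sum_J\lambda_k(\pi_JA)^2 .$$

Assume $\lambda_k(A)>0$. Choose a $k$-plane $W$ on which $|Av|\ge\lambda_k(A)|v|$, and let $D_J$ be the absolute determinant of $\pi_J$ restricted to $A(W)$. All singular values of this restriction are at most $1$, so the least is at least $D_J$. Thus $\lambda_k(\pi_JA)\ge D_J\lambda_k(A)$. Finally, $\sum_JD_J^2=1$ by the Cauchy–Binet formula. ∎

## 4. Proof of Theorem 2

Fix $p$ and $t$. We may assume $f\not\equiv0$ and normalize so that $P_t|f|^2(p)=1$. Put $u_s=P_sf$. For $0<s<t$, define the probability measure $d\mu_s=H_{t-s}(p,\cdot)\,dV$ and the energies
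$$
E_1(s)=\int|du_s|^2\,d\mu_s,\qquad E_2(s)=\int|\nabla du_s|^2\,d\mu_s .
$$
In this section the time variable in $L$ is $s$. Every function to which we apply (D) is bounded, by (B).

*Step 1: energy bounds.* We have $L|u|^2=2|du|^2$. Bochner's formula gives $L|du|^2\ge2|\nabla du|^2-2\delta^2|du|^2$. Since $\delta^2s\le1$,
$$L\big(s|du|^2+2|u|^2\big)\ge2s|\nabla du|^2 .$$
Applying (D) on $[0,t]$ to $|u|^2$ and to $s|du|^2+2|u|^2$ yields
$$
\int_0^tE_1(s)\,ds\le\frac12,\qquad\int_0^t sE_2(s)\,ds\le1.\tag{4}
$$

*Step 2: Kato's inequality for the trace norm.* For $\varepsilon>0$, let $N(A)=\operatorname{tr}(A^*A+\varepsilon^2)^{1/2}$. This function is smooth and invariant under parallel transport. It is convex, being the trace norm of the map $v\mapsto(Av,\varepsilon v)$.

For $A=du$, Bochner's commutation formula says $LA=A\circ\operatorname{Ric}$, where $\Delta=\nabla^i\nabla_i$. By the chain rule and convexity,
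$$
L\big(N(A)\big)\ge DN(A)[LA]=\operatorname{tr}\!\big[(A^*A+\varepsilon^2)^{-1/2}A^*A\operatorname{Ric}\big]\ge-\delta^2N(A).
$$
So $L\big(e^{-\delta^2s}N(du_s)\big)\ge0$. Apply (D) on $[s,t]$ and let $\varepsilon\downarrow0$ to obtain
$$
e^{-\delta^2t}\,|du_t(p)|_*\le\int|du_s|_*\,d\mu_s .\tag{5}
$$

*Step 3: only $m$ singular values matter.* Let $\psi=\sqrt{H_{t-s}(p,\cdot)}$. By (C), $-\Delta\psi\le C\psi/(t-s)$. For compactly supported $A$, apply Lemma 3 to $\psi A$ and integrate by parts:
$$
\begin{aligned}
\int\lambda_{m+1}(A)^2\,d\mu_s
&\le C\int|\nabla(\psi A)|^2
= C\int\big(\psi^2|\nabla A|^2-|A|^2\psi\Delta\psi\big)\\
&\le C\int\Big(|\nabla A|^2+\frac{|A|^2}{t-s}\Big)d\mu_s .
\end{aligned}
$$
Taking $A=\chi_j\,du_s$ and letting $j\to\infty$ gives
$$
\int\lambda_{m+1}(du_s)^2\,d\mu_s\le C\Big(E_2(s)+\frac{E_1(s)}{t-s}\Big).\tag{6}
$$

*Step 4: average in time.* Cauchy–Schwarz on the first $m$ singular values gives $|A|_*\le\sqrt m\,|A|+n\lambda_{m+1}(A)$. Hence (5) and (6) imply, for every $s\in(0,t)$,
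$$
e^{-\delta^2t}|du_t(p)|_*\le\sqrt{mE_1(s)}+C\sqrt{E_2(s)}+C\sqrt{\frac{E_1(s)}{t-s}} .
$$
Integrate over $s\in[1,t-1]$. On this interval both $\int ds/s$ and $\int ds/(t-s)$ are at most $\log t$. So Cauchy–Schwarz and (4) give
$$
(t-2)\,e^{-\delta^2t}\,|du_t(p)|_*\le\sqrt{mt/2}+C\sqrt{\log t}.
$$
Since $t\ge4$ and $\delta^2t\le1$, squaring yields
$$
|du_t(p)|_*^2\le(1+C\delta^2t)\Big(\frac m{2t}+\frac{C\sqrt{\log t}}{t^{3/2}}\Big)\le\frac m{2t}+C\big(t^{-5/4}+\delta^2\big).\qquad∎
$$

## 5. Proof of Theorem 1

Replacing $g$ by $\sigma^2g$, we may assume $\sigma=1$. This leaves $\delta R$ unchanged. Suppose first that $\delta R\le1$. If $R\le2$, then (A) gives $V(p,R)\le CR^n\le CR^m$. So let $R>2$ and put $T=R^2$.

*Step 1: dualize Theorem 2.* Fix $x\in M$ and $t\in[4,T]$, and identify $T_xM$ isometrically with $\mathbb R^n$. Set
$$
f(y)=\chi_j(y)\,\nabla_x\log H_t(x,y),\qquad
I_j=\int\chi_j(y)\frac{|\nabla_xH_t(x,y)|^2}{H_t(x,y)}\,dy<\infty .
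$$
Then $\operatorname{tr}(dP_tf)(x)=I_j$ and $P_t|f|^2(x)\le I_j$. Since $|\operatorname{tr}A|\le|A|_*$, Theorem 2 gives $I_j^2\le\beta(t)I_j$. Letting $j\to\infty$,
$$
\int\frac{|\nabla_xH_t(x,y)|^2}{H_t(x,y)}\,dy\le\beta(t)\qquad\text{for every }x\in M.\tag{7}
$$

*Step 2: integrate the entropy.* Fix $y$ and put $h_t=H_t(\cdot,y)$. By (C) and symmetry, $h$ is bounded on $M\times[4,T]$, and therefore so is $h\log h$. Since $L(h\log h)=|\nabla h|^2/h$, formula (D) gives
$$
-(h_T\log h_T)(p)=P_{T-4}(-h_4\log h_4)(p)+\int_4^TP_{T-t}\Big(\frac{|\nabla h_t|^2}{h_t}\Big)(p)\,dt .
$$
By (C), the left side is at least $H_T(p,y)\log\big(V(p,R)/C\big)$. On the right, use $-z\log z\le\sqrt z$, which holds for all $z>0$. Now integrate in $y$. Tonelli's theorem, the identity $P_t1=1$, and (7) give
$$
\log\frac{V(p,R)}C\le\sup_x\int\sqrt{H_4(x,y)}\,dy+\int_4^T\beta(t)\,dt .
$$

For the first term, sum over annuli of width $2$ and use (C) and (A):
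$$
\int\sqrt{H_4(x,y)}\,dy\le\frac{C}{\sqrt{V(x,2)}}\sum_{j\ge1}e^{-(j-1)^2/12}\,V(x,2j)\le C\sqrt{V(x,2)}\le C .
$$
The second term is at most $m\log R+C$, because $\delta^2T\le1$. Exponentiating gives $V(p,R)\le CR^m$.

Finally, if $\delta R>1$, then (A) and the case just proved give
$$
V(p,R)\le e^{C\delta R}\,V(p,1/\delta)\le Ce^{C\delta R}\delta^{-m}\le Ce^{C\delta R}R^m .\qquad∎
$$
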